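\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}\,}

\begin{document}
\begin{center}
{\Large\bf Minimal vortex solutions and an exact energy bound\\ in $SU(N)$ gauge-Higgs theory}\\
\vskip0.2in
(Claude. Autonomous unpublished manuscript)
\end{center}

\begin{abstract}
After recalling the known $Z_N$ vortices, we construct vortex solutions with only two adjoint Higgs fields for every $SU(N)$ and every $N$-ality $k$. They obey first order equations, and their energy per unit length is exactly proportional to $k(N-k)$. For a suitable smooth two-Higgs potential, and also for a renormalizable potential with three adjoint fields, we prove that this value is a lower bound for all finite energy configurations of $N$-ality $k$. No ansatz or symmetry is assumed. We also find all configurations that saturate the bound. In these theories the Casimir law therefore gives the true minimum of the energy in each topological sector.
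\end{abstract}

\section{Introduction}

When adjoint Higgs fields break $SU(N)$ to its center, magnetic flux is confined to vortices labelled by an element $k$ of $\pi_1(SU(N)/Z_N)=Z_N$. These vortices are classical models of the confining strings of Yang-Mills theory, and the dependence of their tension on $k$ has received much attention.

Explicit solutions were first obtained with $N$ adjoint fields~\cite{dVS}. One adjoint field always leaves a maximal torus unbroken, so the smallest possible number is two. Schaposnik and Suranyi~\cite{SS}, following the $SU(2)$ work of Ref.~\cite{Sur}, proposed such a minimal vortex for $SU(3)$ and computed its energy at a critical coupling. Later, first order solutions with tension proportional to $k(N-k)$ were studied for all $N$ in theories with more fields~\cite{Kn,OS,JOS}.

The energy bounds in these works compare configurations of a restricted form. There is a reason for this. A Bogomol'nyi bound~\cite{Bog} is normally the integral of a topological density and is additive, whereas a $Z_N$ charge admits no nonzero additive real-valued function. This difficulty was pointed out in Ref.~\cite{KS}. Which configuration has the least energy at given $k$ was raised as a question or conjecture in Refs.~\cite{KS,Kn,AK}. We know of no earlier answer that covers all configurations.

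In this paper we extend the minimal vortex to all $N$ and $k$ and prove an unrestricted bound. In the units of (\ref{ham}) below, our results for $N\ge2$ and $1\le k\le N-1$ are as follows.
\begin{itemize}
\item[(i)] We give three theories whose vacuum manifold is exactly $SU(N)/Z_N$. Model A has two Hermitian adjoint fields and a polynomial potential. Model B has two such fields and a smooth potential. Model C has three such fields and a quartic potential. Each has a smooth vortex solution of $N$-ality $k$ and energy $2\pi k(N-k)$.
\item[(ii)] In models B and C, once a mass parameter $M$ exceeds a finite value depending only on $N$, every configuration of $N$-ality $k$ satisfies
\begin{equation}
H\ \ge\ 2\pi\,k(N-k).
\label{main}
\end{equation}
\item[(iii)] In these two models, up to translations and gauge transformations, equality holds only for the $k$-vortex of (i) and the charge conjugate of the $(N-k)$-vortex.
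\end{itemize}

Section 2 reviews earlier solutions and explains why the potential of Ref.~\cite{SS} must be changed. The models are defined in section 3. In section 4 we construct the solutions and prove (\ref{main}) for abelian configurations with winding numbers of arbitrary signs. Section 5 removes the restriction to abelian configurations, and section 6 contains our conclusions.

\section{Known vortex solutions with adjoint Higgs fields}

Let $\Phi=(\Phi^{(1)},\Phi^{(2)},\ldots)$ and $A_\mu$ be traceless Hermitian matrices. After scaling out the gauge coupling and one mass, the static energy per unit length is
\begin{equation}
H=\int d^2x\,{\cal H},\qquad {\cal H}=|G|^2+|D\Phi|^2+V(\Phi),
\label{ham}
\end{equation}
where $D_\mu=\partial_\mu-i[A_\mu,\ ]$ and $G=\partial_1A_2-\partial_2A_1-i[A_1,A_2]$. We write $|Y|^2=\Tr Y^\dagger Y$, summed over any flavor and space indices, and $\langle\ ,\ \rangle$ for the corresponding real scalar product.

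Suppose that $V\ge0$ vanishes exactly on the gauge orbit ${\cal V}$ of a point $\Phi_0$ with stabilizer $Z_N$. By a {\em configuration} we mean smooth fields on the plane with $H<\infty$ and ${\rm dist}(\Phi(x),{\cal V})\to0$ as $|x|\to\infty$. On a large circle $\Phi$ is close to $U(\theta)\Phi_0U(\theta)^\dagger$ for a closed loop $U(\theta)$ in $U(N)$. The $N$-ality $k$ is the winding number of $\det U$ modulo $N$.

Kneipp~\cite{Kn} uses two complex, that is four Hermitian, adjoint fields. One complex field lies in the Cartan subalgebra and the other along the simple roots. For a suitable vacuum his first order equations give Casimir scaling. Our abelian equations (\ref{bps}) are of the same form. Oxman and Sim\~oes~\cite{OS} obtain the Casimir law with $N^2-1$ adjoint fields. Junior, Oxman and Sim\~oes~\cite{JOS} then show that the $k$-antisymmetric string is the lightest member of a family of axially symmetric solutions labelled by highest weights. In the ${\cal N}=1^*$ theory approximate Casimir scaling is found numerically~\cite{AK}. For related vortices with a finite unbroken group, stability outside an ansatz has recently been studied at the linearized level~\cite{Abe}.

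Restricting to an ansatz can make a real difference. The $SU(3)$ potential of Ref.~\cite{SS} fixes only the lengths of the two Higgs fields and the angle between them. Its zero set is connected and contains pairs of diagonal matrices. Take the asymptotic form $e^{i\theta m}\Phi_0e^{-i\theta m}$ of any of its vortices, with $m$ diagonal, and set
\begin{equation}
\Phi=e^{i\theta m}\,\Psi(r)\,e^{-i\theta m},\qquad A_\mu=m\,\min(1,r^2/L^2)\,\partial_\mu\theta .
\end{equation}
Here $\Psi$ is a fixed diagonal zero of $V$ for $r\le L$ and equals $\Phi_0$ for $r\ge L^2$. In between it follows a fixed path of zeros of $V$, uniformly in $\ln r$. Then $H=O(1/L^2)+O(1/\ln L)$, also after smoothing the corners. The infimum of the energy is thus zero, and the bound of Ref.~\cite{SS} does not extend beyond its ansatz. The flat directions have to be removed.

\section{2-Higgs and 3-Higgs models for $SU(N)$}

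Indices $a,a'$ run from 1 to $N$, and $i,j$ from 1 to $N-1$. The letters $c$ and $C$ denote positive constants depending only on $N$, and $s_+=\max(s,0)$. Let $E_i$ be the matrix with a single entry 1 at position $(i,i+1)$, and put
\begin{equation}
w_i=i(N-i),\qquad \rho={\rm diag}\left(\tfrac{N+1}{2}-a\right),\qquad Z(b)=\sum_ib_iE_i
\end{equation}
for $b\in{\mathbb C}^{N-1}$. With $y_i=w_i-|b_i|^2$ and $y_0=y_N=0$, define
\begin{equation}
V_0(b)=\frac14\sum_a(y_a-y_{a-1})^2=\left|\rho-\tfrac12[Z(b),Z(b)^\dagger]\right|^2 .
\label{V0}
\end{equation}
It vanishes exactly when $|b_i|^2=w_i$ for all $i$. For a general traceless matrix $Z=\Phi^{(1)}+i\Phi^{(2)}$ we introduce the gauge invariant quartic polynomial
\begin{equation}
P(Z)=\tfrac14|[Z,Z^\dagger]|^2-|Z|^2+|\rho|^2
=\left|\rho-\tfrac12[Z,Z^\dagger]\right|^2+\sum_{a,a'}(a'-a-1)|Z_{aa'}|^2 .
\label{P}
\end{equation}
In particular $P(Z(b))=V_0(b)$. Write $Z=Z(b)+\sigma$, where $\sigma$ has no $(i,i+1)$ entries. The diagonal of $[Z,Z^\dagger]$ contains no term linear in $\sigma$, and $|[\sigma,\sigma^\dagger]|\le2|\sigma|^2$. Hence
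\begin{equation}
P(Z)\ge\left(\sqrt{V_0(b)}-|\sigma|^2\right)_+^2+\sum_{a,a'}(a'-a-1)|\sigma_{aa'}|^2 .
\label{Plow}
\end{equation}

{\bf Model A} has two Higgs fields and the potential
\begin{equation}
V_A=P(Z)+\kappa\sum_{l=2}^N|\Tr Z^l|^2 .
\label{VA}
\end{equation}
We check that for large $\kappa$ it is nonnegative and vanishes only on the orbit ${\cal V}$ of $Z(\sqrt w)$. This matrix is the raising operator of the irreducible $N$-dimensional representation of $su(2)$, so its stabilizer is $Z_N$.

The sum in (\ref{VA}) vanishes exactly on the set ${\cal N}$ of nilpotent matrices. A nilpotent matrix is unitarily equivalent to a strictly upper triangular one, for which the last term of (\ref{Plow}) is at least $|\sigma|^2$. So on ${\cal N}$ we have $P>0$ off ${\cal V}$, and $P\ge c\,{\rm dist}(\cdot,{\cal V})^2$ near ${\cal V}$.

For $Z$ near ${\cal V}$ let $Z'$ be a nearest point of ${\cal N}$, and put $d_1=|Z-Z'|$ and $d_2={\rm dist}(Z',{\cal V})$. The gradient of $P$ is proportional to $\frac12[[Z,Z^\dagger],Z]-Z$ and vanishes on ${\cal V}$. Therefore $P(Z)\ge cd_2^2-C(d_1+d_2)d_1$. On ${\cal V}$ the matrices $Z,\ldots,Z^{N-1}$ are traceless and linearly independent, so the differentials of the $\Tr Z^l$ are independent and the sum in (\ref{VA}) is at least $cd_1^2$. For large $\kappa$ this gives $V_A\ge c(d_1^2+d_2^2)$ in a fixed neighborhood of ${\cal V}$. A normal nilpotent matrix is zero, so $V_A\ge c|Z|^4-|Z|^2$ when $|Z|\ge1$ and $\kappa\ge1$. On the remaining compact set $V_A>0$ for large $\kappa$, because $P>0$ on its intersection with ${\cal N}$.

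The other two models contain a large diagonal expectation value $\Lambda$, proportional to a parameter $M$, and a light component $\beta(b)$ with $|\beta(b)|=|b|$. Let $\omega_i$ be the traceless diagonal matrices with $[\omega_i,E_j]=\delta_{ij}E_j$. For the two fields of model B we take
\begin{equation}
\Lambda=M\Big(\sum_{i\ {\rm even}}\omega_i\,,\ \sum_{i\ {\rm odd}}\omega_i\Big),\qquad
\beta(b)=\frac1{\sqrt2}\Big(\sum_{i\ {\rm odd}}b_iE_i+{\rm h.c.}\,,\ \sum_{i\ {\rm even}}b_iE_i+{\rm h.c.}\Big).
\label{LB}
\end{equation}
Separating odd and even roots generalizes the use of $\lambda_4$ and $\lambda_6$ in Ref.~\cite{SS}. In each field the large part commutes with the light part, while the two large parts together break $SU(N)$ to its maximal torus. Model C has a third field $X=\Phi^{(3)}$, and in terms of $(Z,X)$ we take
\begin{equation}
\Lambda=(0,M\rho),\qquad\beta(b)=(Z(b),0).
\label{LC}
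\end{equation}

In both cases the gauge orbit ${\cal O}$ of $\Lambda$ is $M$ times a fixed compact manifold, and $\beta(b)$ is normal to ${\cal O}$ at $\Lambda$. By the tubular neighborhood theorem there is an $\epsilon\le1/100$, independent of $M$, such that every $\Phi$ within distance $2\epsilon M$ of ${\cal O}$ has the form
\begin{equation}
\Phi=U(\Lambda+\nu)U^\dagger,\qquad \nu=\beta(b)+\delta+\sigma,\qquad|\nu|={\rm dist}(\Phi,{\cal O}).
\label{tube}
\end{equation}
Here $\nu$ is normal to ${\cal O}$ at $\Lambda$, and the unitary matrix $U$ is unique up to diagonal phases. The three parts of $\nu$ are orthogonal, and diagonal phases do not mix them. In model C, $\delta$ is the diagonal matrix $U^\dagger XU-M\rho$, and $\sigma$ is the part of $U^\dagger ZU$ used in (\ref{Plow}). In model B we set $\delta=0$ and let $\sigma$ be the whole remainder. For every off-diagonal Hermitian $W$ and all $b,b'$,
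\begin{equation}
|[W,\Lambda]|\ge M|W|,\qquad\langle\beta(b'),\,i[W,\beta(b)+\delta]\rangle=0 .
\label{alg}
\end{equation}
The first relation holds because any two diagonal entries differ by at least $M$ in some component of $\Lambda$. The second holds because $\sum_A[\beta^{(A)}(b),\beta^{(A)}(b')]$ is diagonal, and $\delta$ and $\beta$ belong to different fields.

{\bf Model B} has two Higgs fields and the smooth gauge invariant potential
\begin{equation}
V_B=(1-\zeta)\left(V_0(b)+M^2|\sigma|^2\right)+\zeta\left(1+|\Phi|^4\right).
\label{VB}
\end{equation}
Here $\zeta\in[0,1]$ is a smooth function of ${\rm dist}(\Phi,{\cal O})$, equal to 0 below $\epsilon M$ and to 1 above $3\epsilon M/2$.

{\bf Model C} has three Higgs fields and the renormalizable potential
\begin{equation}
V_C=P(Z)+\big|[X,Z]-MZ\big|^2+\left(|X|^2-M^2|\rho|^2\right)^2 .
\label{VC}
\end{equation}

For large $M$ both potentials have the following three properties, with $v_0>0$ independent of $M$:
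\begin{eqnarray}
V&=&V_0(b)\qquad\mbox{if }\delta=\sigma=0,\ |b|\le\epsilon M,\label{p0}\\
V&\ge&\left(\sqrt{V_0(b)}-|\sigma|^2\right)_+^2+\tfrac15M^2|\sigma|^2\qquad\mbox{if }|\nu|\le\epsilon M,\label{p1}\\
V&\ge&v_0\qquad\mbox{if }{\rm dist}(\Phi,{\cal O})\ge\epsilon M/4.\label{p2}
\end{eqnarray}
For $V_B$ they are immediate, since $V_0\to\infty$ as $|b|\to\infty$. For $V_C$, (\ref{p0}) is clear. In the gauge (\ref{tube}) the entries of $[X,Z]-MZ$ are $(M(a'-a-1)+\delta_a-\delta_{a'})Z_{aa'}$. The second term of (\ref{VC}) is therefore at least $M^2|\sigma|^2/4$. The last term of (\ref{Plow}) is at least $-N|\sigma|^2$, and (\ref{p1}) follows.

To prove (\ref{p2}) for $V_C$, put $\hat X=X/M$, $Y=[\hat X,Z]-Z$ and $\Gamma=[Z,Z^\dagger]$. From $|Z|^2=\langle\hat X,\Gamma\rangle-\langle Z,Y\rangle$ we get $|Z|^2\le2|\hat X||\Gamma|+|Y|^2$. Using this in $-|Z|^2=|Z|^2-2|Z|^2$ and minimizing over $|\Gamma|$ gives
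\[
V_C\ge|Z|^2-16|\hat X|^2+(M^2-2)|Y|^2+M^4(|\hat X|^2-|\rho|^2)^2 .
\]
If (\ref{p2}) failed, there would be a sequence with $M\to\infty$, ${\rm dist}(\Phi,{\cal O})\ge\epsilon M/4$ and $\limsup V_C\le0$. By the last inequality a subsequence of $(\hat X,Z)$ converges, and the limit has $Y=0$, $|\hat X|=|\rho|$ and $P(Z)\le0$. At the limit $P(Z)=|\hat X-\Gamma/2|^2$. Thus $[\hat X,Z]=Z$ and $[Z,Z^\dagger]=2\hat X$, and we have a representation of $su(2)$, as in the vacua of the ${\cal N}=1^*$ theory~\cite{AK}. If its irreducible blocks have dimensions $d$, then $\sum d(d^2-1)=12|\hat X|^2=N(N^2-1)$, so there is only one block. Hence $\hat X$ is conjugate to $\rho$ and ${\rm dist}(\Phi,{\cal O})/M\to0$, a contradiction.

By (\ref{p1}) and (\ref{p2}), $V\ge0$ in both models, and $V=0$ requires $\sigma=0$ and $|b_i|^2=w_i$. In model C the second term of (\ref{VC}) then forces $\delta=0$. So ${\cal V}$ is the single orbit of $\Lambda+\beta(\sqrt w)$. An element of its stabilizer fixes the nearest point $\Lambda$ of ${\cal O}$ and is therefore diagonal. It also fixes all $b_i$, so it lies in $Z_N$.

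\section{Critical coupling}

Call a configuration {\em abelian} if $A_\mu={\rm diag}({\cal A}_1,\ldots,{\cal A}_N)_\mu$ and the Higgs fields are $Z=Z(b)$ in model A, or $\Phi=\Lambda+\beta(b)$ with $|b|\le\epsilon M$ in models B and C. Put $B_a={\rm curl}\,{\cal A}_a$ and $\nabla b_i=(\partial-i{\cal A}_i+i{\cal A}_{i+1})b_i$. In all three models the energy becomes
\begin{equation}
H_0=\int d^2x\Big[\sum_aB_a^2+|\nabla b|^2+V_0(b)\Big].
\label{H0}
\end{equation}
If $b_i$ has winding number $n_i$ at infinity, choose integers $\mu_a$ with $n_i=\mu_i-\mu_{i+1}$. The $N$-ality is then
\begin{equation}
k\equiv\sum_a\mu_a\pmod N .
\label{nality}
\end{equation}

The usual rearrangement of (\ref{H0}) gives $H_0\ge2\pi|\sum w_in_i|$. This is too weak when the $n_i$ have different signs. For $N=3$ and $n=(-1,1)$ it gives zero, although $k=1$. We therefore derive a family of bounds depending on an arbitrary function.

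Let $g$ be a smooth real function with $g(0)=0$ and $|g'|\le1$. Put $\xi_i=y_i/(N-i)$, $\xi_0=0$, and
\begin{equation}
\phi_i=(N-i)\,g(\xi_i),\qquad t_i=(N-i)\,g(i),\qquad h_a=\phi_a-\phi_{a-1},
\end{equation}
with $\phi_0=\phi_N=0$. As a function of $|b_i|^2$, $\phi_i$ equals $t_i$ at $b_i=0$, and it satisfies $|\phi_i'|\le1$ and $|\phi_i|\le|y_i|$. Summing the identity
\[
(p\xi-(p+1)\xi')^2=p(p+1)(\xi-\xi')^2-p\xi^2+(p+1)\xi'^2
\]
over $a$, with $p=N-a$, $\xi=\xi_a$ and $\xi'=\xi_{a-1}$, we find
\begin{equation}
\sum_a(y_a-y_{a-1})^2=\sum_i(N-i)(N-i+1)(\xi_i-\xi_{i-1})^2 .
\end{equation}
This is the discrete form of Jacobi's ground state substitution. The right hand side cannot increase when each $\xi_i$ is replaced by $g(\xi_i)$. Hence
\begin{equation}
\tfrac14\sum_ah_a^2\le V_0(b).
\label{contr}
\end{equation}

Next let $J_i=2\,{\rm Im}(\overline{\nabla_1b_i}\,\nabla_2b_i)$, so that $|\nabla b_i|^2=|\nabla_1b_i\pm i\nabla_2b_i|^2\pm J_i$. By (\ref{contr}) and $|\phi_i'|\le1$, any real numbers $G_a$ satisfy
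\begin{equation}
\sum_aG_a^2+|\nabla b|^2+V_0(b)\ \ge\ \sum_ah_aG_a-\sum_i\phi_i'J_i .
\label{point}
\end{equation}
For $G_a=B_a$ the right hand side is
\begin{equation}
{\cal Q}=\sum_i\left[\phi_i\,(B_i-B_{i+1})-\phi_i'J_i\right].
\end{equation}
This is a total derivative. Indeed, the current $j_i={\rm Im}(\bar b_i\nabla b_i)$ obeys ${\rm curl}\,j_i=J_i-(B_i-B_{i+1})|b_i|^2$ and $\partial|b_i|^2\times j_i=|b_i|^2J_i$. Therefore
\begin{equation}
{\cal Q}={\rm curl}\sum_i\Big[t_i({\cal A}_i-{\cal A}_{i+1})+\frac{t_i-\phi_i}{|b_i|^2}\,j_i\Big],
\label{curl}
\end{equation}
and the coefficient of $j_i$ is smooth at $b_i=0$. At large distance the bracket equals $t_i\,\partial\arg b_i-\phi_ij_i/|b_i|^2$. The last term is bounded by $C|y||\nabla b|$, which is integrable over the plane. Its circulation therefore tends to zero along a sequence of growing circles. Integrals of ${\cal Q}$ are always understood as limits along this sequence. We obtain
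\begin{equation}
H_0\ge\int d^2x\,{\cal Q}=2\pi\sum_it_in_i .
\label{family}
\end{equation}

We now choose $g$ according to the winding numbers. For $j=1,\ldots,N-1$ let
\[
T_j=\sum_{i\ge j}(N-i)n_i=\sum_{a>j}(\mu_j-\mu_a),
\]
and choose $s_j=\pm1$ with $s_jT_j=|T_j|$. Consider the continuous function that vanishes at 0 and has slope $s_j$ on $[j-1,j]$ and slope $s_1$ on the negative axis. Let $g$ tend to it uniformly, with $g(\xi)=s_1\xi$ for $\xi\le1/2$ throughout. Then
\begin{equation}
\sum_it_in_i\ \longrightarrow\ \sum_j|T_j| .
\label{limit}
\end{equation}
We claim that (\ref{nality}) implies
\begin{equation}
\sum_j|T_j|\ge k(N-k).
\label{arith}
\end{equation}

For an integer $q$ with remainder $r$ modulo $m$, put $f_m(q)=r(m-r)$. This function is even and changes by at most $m-1$ when $q$ changes by one. Let $q_m$ be the sum of the last $m$ of the $\mu_a$. Since $f_1=0$ and $f_N(q_N)=k(N-k)$, it suffices to show that
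\[
f_m(q_m)\le f_{m-1}(q_{m-1})+|T_{N-m+1}|,\qquad m=2,\ldots,N .
\]
No term changes if all $\mu_a$ are shifted by the same integer or reversed in sign. We may thus assume that $\mu_{N-m+1}=0$ and $q_m=q_{m-1}=|T_{N-m+1}|=q\ge0$. Write $q=l(m-1)+r$ with $0\le r\le m-2$. Then $q\equiv r-l$ modulo $m$, so
\[
f_m(q)\le r(m-r)+l(m-1)=f_{m-1}(q)+q .
\]
This proves (\ref{arith}). Hence $H_0\ge2\pi k(N-k)$, whatever the signs of the winding numbers.

For $g(\xi)=\pm\xi$, (\ref{family}) is an equality precisely when
\begin{equation}
\nabla_1b_i\pm i\nabla_2b_i=0,\qquad2B_a=\pm(y_a-y_{a-1}).
\label{bps}
\end{equation}
Take the upper sign and $n_i=\delta_{ik}$, with the zero of $b_k$ at the origin. For $b_i=\sqrt{w_i}\,\exp(u_i/2+i\delta_{ik}\theta)$ the first equation determines the gauge field, and the second becomes
\begin{equation}
\Delta u_i=F_i(u)+4\pi\delta_{ik}\delta^2(x),\qquad F_i(u)=\sum_jK_{ij}w_j(e^{u_j}-1),
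\label{toda}
\end{equation}
where $K$ is the Cartan matrix. Existence theorems for systems of this type are known~\cite{Yang}. In our case there is a short proof, because $\sum_jK_{ij}w_j=2$.

By Taubes' theorem~\cite{JT}, the equation $\Delta u_*=2(e^{u_*}-1)+4\pi\delta^2(x)$ has a negative, exponentially decaying solution with $u_*-\ln|x|^2$ smooth. For $\lambda\ge2\max w_i$ the map
\[
u_i\ \longmapsto\ (\lambda-\Delta)^{-1}\left[\lambda u_i-F_i(u)-4\pi\delta_{ik}\delta^2(x)\right]
\]
preserves order on the set $u_*\le u_i\le0$. It does not raise $u=0$ and does not lower $u=(u_*,\ldots,u_*)$. The iterates of $u=0$ thus decrease to a solution of (\ref{toda}) with $u_*\le u_i\le0$. By elliptic regularity $u_i-\delta_{ik}\ln|x|^2$ is smooth, and $u$ and its derivatives decay exponentially. We obtain a smooth solution of (\ref{bps}) with $|b_i|^2\le w_i$ and energy
\begin{equation}
H=2\pi w_k=2\pi k(N-k).
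\end{equation}
We call it the $k$-vortex. It is unique. If $v=u-u'$ is the difference of two solutions tending to zero at infinity, then
\[
\Delta(v\cdot K^{-1}v)\ge2\sum_iw_iv_i(e^{u_i}-e^{u_i'})\ge0,
\]
and the maximum principle gives $v=0$. Charge conjugation, $b\to\bar b$ and ${\cal A}\to-{\cal A}$, turns the $(N-k)$-vortex into another solution with $N$-ality $k$ and the same energy.

These solutions minimize $H_0$ in their class, so they satisfy its field equations. In model A the remaining field equations hold identically. The gauge current is diagonal, the gradient of $P$ at $Z(b)$ has only $(i,i+1)$ entries, and the sum in (\ref{VA}) vanishes to second order. In models B and C the full field equations will follow from (\ref{main}), which shows that the solutions minimize $H$.

\section{Reduction to abelian vortices and the exact bound}

Consider now an arbitrary configuration of $N$-ality $k$ in model B or C. We may assume $H\le2\pi k(N-k)$, so that $H\le C$. Recall that $c$ and $C$ do not depend on $M$ or on the configuration.

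Two things prevent us from applying section 4 directly. The kinetic term mixes $\nabla b$ with the heavy fields. Also, in two dimensions a field can make a large excursion on a small set at little cost, so (\ref{tube}) need not hold everywhere, however large $M$ is. We deal with the first problem by shrinking $b$ where the heavy fields are excited. We deal with the second by cutting out discs, in the spirit of the vortex ball methods of Ginzburg-Landau theory~\cite{ball}.

Put $R=2|\rho|$ and
\[
\tilde b=b\,\min\{1,(2R/|b|-1)_+\}.
\]
This map has Lipschitz constant one and commutes with phase rotations. It satisfies $|\tilde b|\le R$ and vanishes for $|b|\ge2R$. It is the identity near the vacuum, where $|b|^2=\sum w_i=R^2/2$. Moreover
\begin{equation}
V_0(\tilde b)\le V_0(b).
\label{fold}
\end{equation}
To see this, note that $|b|^2=\langle\rho,[Z(b),Z(b)^\dagger]\rangle$. By (\ref{P}) and the Schwarz inequality, $V_0(b)\ge|b|^4/R^2-|b|^2+V_0(0)\ge V_0(0)$ for $|b|\ge R$. Since $V_0(\sqrt s\,b)$ is convex in $s$, (\ref{fold}) follows.

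Choose a smooth function $\chi$ with $\chi=0$ on $[0,2R]$, $0\le\chi'\le1$ and $\chi(s)\ge s-3R$. Define the gauge invariant Lipschitz function of $\Phi$
\begin{equation}
\tau=\min\left\{1,\ \frac1{\epsilon M}\sqrt{|\delta|^2+|\sigma|^2+\chi(|b|)^2}\right\},
\end{equation}
with $\tau=1$ where (\ref{tube}) does not apply. It is smooth where $0<\tau<1$, and $\tau\to0$ at spatial infinity. We have $\epsilon M\tau\le{\rm dist}(\Phi,{\cal O})$ everywhere, and $|\nu|\le\epsilon M\tau+3R$ where $\tau<1$. So (\ref{p1}) applies when $\tau\le1/2$, and (\ref{p2}) applies when $\tau\ge1/4$. On the set $\tau<1$ put
\begin{equation}
\hat b=\tilde b\cos\alpha,\qquad\alpha=\min\left\{\frac\pi2,\ \frac{|\sigma|}{4R}+2\pi\left(\tau-\tfrac12\right)_+\right\}.
\end{equation}
Note that $\hat b=0$ where $\tau\ge3/4$.

We first estimate the kinetic term. On the set $\tau<1$ we go locally to the gauge in which $\Phi=\Lambda+\nu$. The gauge field becomes $U^\dagger AU+iU^\dagger\partial U={\cal A}+W$, with ${\cal A}$ diagonal and $W$ off-diagonal. The norm $|W|$ does not depend on the choice of $U$. With $\nabla$ the covariant derivative of ${\cal A}$, we have $D\Phi=\nabla\nu-i[W,\Lambda+\nu]$, and $\nabla\nu$ is orthogonal to $i[W,\Lambda]$. Using (\ref{alg}) and $|\nu|\le2\epsilon M$,
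\begin{eqnarray}
|D\Phi|^2&\ge&|\nabla\nu|^2+(1-4\epsilon)^2M^2|W|^2-4|\sigma||W||\nabla b|-8\epsilon M|W||\nabla(\delta+\sigma)|\nonumber\\
&\ge&\left(1-\frac{16|\sigma|^2}{M^2}\right)|\nabla b|^2+\tfrac12\left(|\nabla\delta|^2+|\nabla\sigma|^2\right)+\tfrac12M^2|W|^2 .
\label{kin1}
\end{eqnarray}
On the other hand, $|\nabla\hat b|\le|\nabla b|\cos\alpha+R|\partial\alpha|\sin\alpha$ almost everywhere. The Schwarz inequality gives
\begin{eqnarray}
|\nabla\hat b|^2&\le&\left(1-\tfrac12\sin^2\alpha\right)\left(|\nabla b|^2+2R^2|\partial\alpha|^2\right)\nonumber\\
&\le&\left(1-\tfrac12\sin^2\alpha\right)|\nabla b|^2+\tfrac14|\nabla\sigma|^2+16\pi^2R^2|\partial\tau|^2 .
\label{kin2}
\end{eqnarray}
Since $\sin\alpha\ge\min\{1,|\sigma|/(2\pi R)\}$ and $|\sigma|\le\epsilon M$, we have $16|\sigma|^2/M^2\le\frac12\sin^2\alpha$ for large $M$.

Where $|b|\le2R$ we have $\epsilon^2M^2|\partial\tau|^2\le|\nabla\delta|^2+|\nabla\sigma|^2$, and we subtract (\ref{kin2}) from (\ref{kin1}). Where $|b|>2R$ we have $\hat b=0$ and $\epsilon^2M^2|\partial\tau|^2\le|\nabla\nu|^2$, and we use (\ref{kin1}) alone. In both cases, for large $M$,
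\begin{equation}
|D\Phi|^2\ge|\nabla\hat b|^2+cM^2\left(|W|^2+|\partial\tau|^2\right).
\label{kin}
\end{equation}

We turn to the potential. For $\tau\le1/2$, (\ref{V0}) and (\ref{fold}) give
\[
\sqrt{V_0(\hat b)}\le\sqrt{V_0(\tilde b)}+R^2\sin^2\alpha\le\sqrt{V_0(b)}+|\sigma|^2 .
\]
Since $V_0(\hat b)\le C$, it follows from (\ref{p1}) that $V\ge V_0(\hat b)+(M^2/5-C)|\sigma|^2\ge V_0(\hat b)$. For $\tau>1/2$ we use only $V\ge0\ge V_0(\hat b)-C$.

The diagonal entries of the field strength are $G_a=B_a-i[W_1,W_2]_{aa}$. Apply (\ref{point}) to these $G_a$ and to $\hat b$, for which $|h_a|\le C$ uniformly in $g$. Collecting the estimates, we have on $\tau<1$
\begin{equation}
{\cal H}\ge\hat{\cal Q}+(cM^2-C)\left(|W|^2+|\partial\tau|^2\right)-C\,{\bf 1}_{\{\tau>1/2\}},
\label{dens}
\end{equation}
where $\hat{\cal Q}$ is ${\cal Q}$ evaluated on $({\cal A},\hat b)$.

It remains to integrate (\ref{dens}). We will bound every error by a constant times
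\begin{equation}
S=\int_{\tau<1}d^2x\left(|W|^2+|\partial\tau|^2\right).
\end{equation}
By (\ref{kin}), $S\le C/M^2$. By (\ref{p2}), the set $\tau>1/4$ has area at most $H/v_0\le C$. Apply the Sobolev inequality $\int f^2\le C(\int|\partial f|)^2$ to the compactly supported function $f=(\tau-1/4)_+$, and then the Schwarz inequality. This gives
\begin{equation}
{\rm Area}\{\tau>1/2\}\le CS .
\label{area}
\end{equation}
The coarea formula then yields
\[
\int_{3/4}^1ds\oint_{\tau=s}(1+|W|)\,d\ell=\int_{3/4<\tau<1}d^2x\,(1+|W|)\,|\partial\tau|\le CS .
\]
By Sard's theorem there is a regular value $\tau_0\in(3/4,1)$ with
\begin{equation}
\oint_{\tau=\tau_0}(1+|W|)\,d\ell\le CS .
\label{level}
\end{equation}
Let $\Omega$ be the unbounded component of the set $\tau<\tau_0$. Its complement is a finite, possibly empty, union of disjoint closed discs ${\cal D}_l$ with smooth boundaries $\gamma_l$. Their total area is at most $CS^2$, by (\ref{level}) and the isoperimetric inequality. Since $\int|G|^2\le C$, the numbers
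\begin{equation}
\eta_l=\int_{{\cal D}_l}d^2x\,|G|+\oint_{\gamma_l}|W|\,d\ell\qquad\mbox{satisfy}\qquad\sum_l\eta_l\le CS\le\frac C{M^2}.
\label{eta}
\end{equation}

We can now define winding numbers. The columns of $U$ span $N$ complex line bundles over $\overline\Omega$. These are trivial, since $\overline\Omega$ has the homotopy type of a graph. So $U$ can be chosen smooth and single valued on $\overline\Omega$.

By the nonabelian Stokes formula, the holonomy of $A$ around $\gamma_l$ differs from the identity by at most $\int_{{\cal D}_l}|G|$ in operator norm. The same holds for the holonomy of ${\cal A}+W$, which is conjugate to it. Dropping $W$ changes the holonomy by at most $\oint_{\gamma_l}|W|\,d\ell$. Hence $|\exp(i\oint_{\gamma_l}{\cal A}_a)-1|\le\eta_l$ for each $a$. Multiplying the columns of $U$ by phases with suitable windings around the discs, we arrange that
\begin{equation}
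\Big|\oint_{\gamma_l}{\cal A}_a\Big|\le2\eta_l\qquad\mbox{for all }a\mbox{ and }l .
\label{phase}
\end{equation}
As $A$ is traceless, $\sum_a\oint_{\gamma_l}{\cal A}_a$ is $-2\pi$ times the winding number of $\det U$ around $\gamma_l$. By (\ref{eta}) and (\ref{phase}) this integer is zero for large $M$. Thus $\det U$ does not wind at infinity either. Consequently, in this gauge, the winding numbers $n_i$ of $\hat b_i$ at infinity are related to the $N$-ality by (\ref{nality}).

Now integrate (\ref{curl}) for $({\cal A},\hat b)$ over $\Omega$. The identity holds for the locally Lipschitz field $\hat b$ by smoothing. The circle at infinity is treated as before, because $|\nabla\hat b|^2+V_0(\hat b)\le{\cal H}$ at large distance. Near each $\gamma_l$ we have $\hat b=0$. Since $|t_i|\le w_i$,
\[
\int_\Omega d^2x\,\hat{\cal Q}=2\pi\sum_it_in_i-\sum_{i,l}t_i\oint_{\gamma_l}({\cal A}_i-{\cal A}_{i+1})\ \ge\ 2\pi\sum_it_in_i-CS .
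\]
We use (\ref{dens}) and (\ref{area}) on $\Omega$, (\ref{kin}) on the rest of the set $\tau<1$, and ${\cal H}\ge0$ elsewhere. The result is $H\ge2\pi\sum t_in_i+(cM^2-C)S$, with constants independent of $g$. Choosing $g$ as in (\ref{limit}) and using (\ref{arith}), we arrive at
\begin{equation}
H\ \ge\ 2\pi k(N-k)+(cM^2-C)\,S .
\label{final}
\end{equation}
For $cM^2>C$ this proves (\ref{main}). Because all errors are proportional to $S$, the bound has no correction in $1/M$.

Finally, suppose that equality holds in (\ref{main}). Then $S=0$, so $\tau$ is constant and hence zero, and $W=0$. The configuration is therefore gauge equivalent to an abelian one, and it minimizes $H_0$ in its class. In a local Coulomb gauge the field equations of $H_0$ form an elliptic system with polynomial nonlinearities, so their smooth solutions are real analytic~\cite{Morrey}.

At large distance all $\xi_i<1/2$, and there $g(\xi_i)=s_1\xi_i$ for every $g$ used in (\ref{limit}). In that region ${\cal H}-{\cal Q}$ does not depend on $g$. It is nonnegative everywhere and its integral tends to zero, so it vanishes in that region. This means that (\ref{bps}) holds there with the sign $s_1$. By analyticity (\ref{bps}) holds on the whole plane.

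The first equation of (\ref{bps}) makes each $b_i$ locally a nonvanishing smooth function times a holomorphic function ($s_1=1$) or an antiholomorphic one ($s_1=-1$). So $b_i$ has $|n_i|=s_1n_i$ zeros, counted with multiplicity, and
\[
H=2\pi\sum_i|n_i|\,f_N(i),\qquad k\equiv s_1\sum_ii\,|n_i|\pmod N .
\]
For $i+j\le N$ we have $f_N(i+j)=f_N(i)+f_N(j)-2ij$. Together with the symmetry $f_N(N-i)=f_N(i)$, this shows that $f_N$ is strictly subadditive on nonzero classes. Hence $\sum|n_i|=1$, and either $n_k=1$ or $n_{N-k}=-1$. The uniqueness proved in section 4 now gives statement (iii).

\section{Conclusions}

Two adjoint Higgs fields suffice for a vortex solution in every topological class of every $SU(N)$, with energy $2\pi k(N-k)$ at the critical coupling. In the two-Higgs model B and the renormalizable three-Higgs model C this is the least energy in the class, and we have found all configurations that attain it. These vortices cannot lower their energy by splitting, by breaking axial symmetry, or by exciting off-diagonal fields. For $N=3$, model B gives a two-Higgs bound of the kind proposed in Ref.~\cite{SS}, now valid for all configurations.

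The results concern the potentials of section 3 at the critical coupling. Some change from the potential of Ref.~\cite{SS} is unavoidable, as section 2 shows. The potential of model B is not a polynomial, and we make no stability claim for the polynomial model A. We have not computed the thresholds for $\kappa$ and $M$. Whether a polynomial potential with only two adjoint fields can give a sharp bound for all $N$ remains open.

\end{document}
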